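\documentclass{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Kb}{{\overline{K}}}
\newcommand{\NCM}{N_{\mathrm{CM}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Counting indecomposables in families of algebras]
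{Counting indecomposable modules in families of algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the number of indecomposable modules is upper semicontinuous
in flat families of finite-dimensional algebras, which sharpens the theorem
of P.~Gabriel that finite representation type is open. We determine when
this number is preserved by a specialization, and prove the corresponding
semicontinuity for Cohen--Macaulay modules over Gorenstein algebras.
\end{abstract}


\maketitle

\tableofcontents

\section{Introduction}

Our purpose is to show that deforming a finite-dimensional algebra never
increases the number of its indecomposable modules, and to decide when the
number stays the same. For an algebra $A$ over an algebraically closed field,
let $\ind A$ be the set of isomorphism classes of indecomposable
finite-dimensional left $A$-modules. Let $N(A)\in\ZZ_{\geq0}\cup\{\infty\}$
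be its size. The algebra is \emph{representation-finite} if $N(A)<\infty$.

The following facts about algebras in families are classical.
\begin{enumerate}
\item The representation-finite algebras form an open subset of the variety
of algebras of a given dimension (P.~Gabriel \cite{Ga}).
\item The number of \emph{parameters} of the modules of a fixed dimension is
upper semicontinuous. In particular, an algebra with a tame degeneration is
not wild (C.~Geiss \cite{Ge}; see also W.~Crawley-Boevey \cite{CB}).
\item Finite representation type and its basic numerical invariants have
first-order descriptions (C.~Herrmann, C.~U.~Jensen and H.~Lenzing \cite{HJL}).
\item A representation-finite algebra degenerates to its standard form, which
has the same Auslander--Reiten quiver (K.~Bongartz and P.~Gabriel \cite{BG}).
\end{enumerate}
These results leave open the quantitative form of Gabriel's theorem:
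\emph{if $A$ degenerates to a representation-finite algebra $B$, is
$N(A)\leq N(B)$?} We do not know of a place where this is stated as a
conjecture, nor of an earlier answer. The difficulty is that different
indecomposable $A$-modules can have the same limit. In fact, the number of
indecomposables of a \emph{fixed} dimension is not upper semicontinuous
(Example~\ref{ex:dual}), so the module varieties cannot be compared one at a
time.

We answer the question affirmatively, over any noetherian base and thus also
in mixed characteristic. The main case is that of an order over a discrete
valuation ring, with generic fibre $A$ and special fibre $B$. In
Section~\ref{sec:tight} we single out the lattices for which every
endomorphism of the reduction lifts, and call them \emph{tight}. A dimension
count shows that if $B$ is representation-finite, then every $A$-module,
decomposable or not, has a tight lattice (Proposition~\ref{pr:existence}).
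The idea of choosing a lattice so as to control its reduction goes back to
J.~G.~Thompson \cite{Th} and K.~Ribet \cite{Rb}, who used it for irreducible
representations of groups.

We then apply this to one large $A$-module whose multiplicities are in general
position. The summands of its tight lattice give an injection
$\ind A\to\ind B$ which does not decrease the dimensions of modules or of
homomorphism spaces (Theorem~\ref{th:local} and Corollary~\ref{cor:injection}).
Upper semicontinuity of $N$ follows (Theorem~\ref{th:global}).

Equality turns out to be very restrictive. Suppose that $B$ is connected and is
not a matrix algebra over $k[x]/(x^m)$. We prove that $N(A)=N(B)<\infty$ only if
$A$ and $B$ have the same Auslander--Reiten quiver (Theorem~\ref{th:equality}).
This is a converse to (4). In characteristic different from $2$, it implies
that every proper degeneration to such an algebra $B$ \emph{strictly} increases
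the number of indecomposables (Corollary~\ref{cor:strict}).

In the last section the method is applied to algebras that may be
representation-infinite. We show that the Gorenstein algebras of finite
Cohen--Macaulay type form an open set, on which the number of non-projective
indecomposable Cohen--Macaulay modules is upper semicontinuous
(Theorem~\ref{th:cm}).

\section{Tight lattices}\label{sec:tight}

Let $\OO$ be a complete discrete valuation ring with uniformizer $\pi$ and
algebraically closed residue field $k$. Let $K$ be its field of fractions, and
let $\Kb$ be an algebraic closure of $K$. Fix an associative unital
$\OO$-algebra $\Lambda$ which is free of finite rank over $\OO$, and put
$$A=\Kb\otimes_\OO\Lambda,\qquad B=k\otimes_\OO\Lambda .$$
A \emph{lattice} is a $\Lambda$-module $L$ which is free of finite rank over
$\OO$. It gives an $A$-module $L_\Kb=\Kb\otimes_\OO L$ and a $B$-module
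$L_k=L/\pi L$. Since $\OO$ is complete, indecomposable lattices have local
endomorphism rings.

The integral closure $\OO'$ of $\OO$ in a finite extension $K'\subset\Kb$ of $K$
is again a complete discrete valuation ring with residue field $k$. Replacing
$\OO$ by $\OO'$, and $\Lambda$ by $\OO'\otimes_\OO\Lambda$, changes neither $A$
nor $B$. We refer to this as \emph{enlarging} $\OO$. Any given $A$-module has the
form $L_\Kb$ after enlarging $\OO$: it is defined over some $K'$, and we can take
for $L$ the submodule generated by a basis.

Idempotents lift from $B$ to $\Lambda$, so every projective $B$-module has the
form $P_k$ for a projective lattice $P$. An isomorphism $P_k\to L_k$ lifts to a
map $P\to L$, which is bijective by Nakayama's lemma. Therefore:
\begin{equation}\label{eq:proj}
\text{if $L_k$ is projective, then $L$ is projective and is determined by $L_k$.}
\end{equation}

For two lattices $L$ and $L'$, the module $\Hom_\Lambda(L,L')$ is the kernel of a
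linear map from $\Hom_\OO(L,L')$ to a free $\OO$-module. Hence
$$\Kb\otimes\Hom_\Lambda(L,L')=\Hom_A(L_\Kb,L'_\Kb),\qquad
k\otimes\Hom_\Lambda(L,L')\subset\Hom_B(L_k,L'_k).$$
It follows that the number
$$\delta(L,L')=\dim\Hom_B(L_k,L'_k)-\dim\Hom_A(L_\Kb,L'_\Kb)$$
is nonnegative, and that it vanishes precisely when every homomorphism
$L_k\to L'_k$ lifts to $L\to L'$. It is additive in both arguments and is not
affected by enlarging $\OO$.

\begin{definition}
A lattice $L$ is \emph{tight} if $\delta(L,L)=0$.
\end{definition}

We need two properties of tight lattices.

\begin{proposition}[Summands]\label{pr:summands}
Let $L=L_1^{x_1}\oplus\dots\oplus L_r^{x_r}$ be tight, where all $x_j\geq1$ and
the $L_j$ are pairwise non-isomorphic indecomposable lattices. Then every direct
summand of $L$ is tight, and the $B$-modules $(L_j)_k$ are indecomposable and
pairwise non-isomorphic.
\end{proposition}

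\begin{proof}
As $\delta$ is nonnegative and additive, it vanishes on every pair of summands of
$L$. So $\End_B((L_j)_k)$ is a non-zero quotient of the local ring
$\End_\Lambda(L_j)$, and is local. An isomorphism $(L_i)_k\to(L_j)_k$ lifts to a
map $L_i\to L_j$. This map is an isomorphism by Nakayama's lemma, so $i=j$.
\end{proof}

For $d\geq0$, let $Y_d$ be the affine $\OO$-scheme whose points in a commutative
$\OO$-algebra $R$ are the algebra homomorphisms $\Lambda\to\Mat_d(R)$. Its
$\OO$-points are the lattices of rank $d$ with a chosen basis. Its geometric
fibres $(Y_d)_\Kb$ and $(Y_d)_k$ are the varieties of $d$-dimensional modules
over $A$ and $B$. In either fibre the $\GL_d$-orbits are the isomorphism classes,
and the orbit of a module $M$ has dimension $d^2-\dim\End(M)$.

\begin{proposition}[Existence]\label{pr:existence}
Let $L\in Y_d(\OO)$. Suppose that $L_k$ lies in an open subset $U\subset(Y_d)_k$
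which meets only finitely many orbits. Then, after enlarging $\OO$, there is a
tight lattice $L'\in Y_d(\OO)$ with $L'_\Kb\simeq L_\Kb$ and $L'_k\in U$.
\end{proposition}

\begin{proof}
We use two standard facts about an integral scheme $Z$ which is flat and of
finite type over $\OO$ (see \cite[Proposition~4.4.16 and Corollary~10.1.38]{Li}):
\begin{itemize}
\item[(i)] every irreducible component of $Z_k$ has dimension $\dim Z_K$;
\item[(ii)] every closed point $z$ of $Z_k$ lies in the closure of a closed point
of $Z_K$.
\end{itemize}
Let $K'$ be the residue field of the latter point in (ii). The local ring of its
closure at $z$ is dominated by a valuation ring of $K'$. That ring dominates
$\OO$, so it equals $\OO'$ because $\OO$ is complete. Thus $z$ is the reduction
of an $\OO'$-point of $Z$.

Put $M=L_\Kb$ and $e=\dim\End_A(M)$. Let $Z\subset Y_d$ be the scheme-theoretic
image of the orbit map $(\GL_d)_K\to Y_d$ defined by $L$. Its coordinate ring is
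a finitely generated $\OO$-subalgebra of $K[\GL_d]$, so (i) and (ii) apply. The
fibre $Z_\Kb$ is the closure of the orbit of $M$, and has dimension $d^2-e$. We
also have $L\in Z(\OO)$.

The open subset $Z_k\cap U$ of $Z_k$ contains $L_k$, so it has dimension $d^2-e$
by (i). It is covered by finitely many orbits. Hence it has a closed point $z$
whose orbit has dimension at least $d^2-e$. After enlarging $\OO$, choose
$L'\in Z(\OO)$ with reduction $z$. Then
$$e\leq\dim\End_A(L'_\Kb)\leq\dim\End_B(L'_k)\leq e.$$
The first inequality holds because $L'_\Kb$ lies in the orbit closure of $M$, the
second because $\delta\geq0$, and the third by the choice of $z$. So all three
are equalities, and $L'$ is tight. The boundary of an orbit consists of orbits of
smaller dimension, whence $L'_\Kb\simeq M$.
\end{proof}

If $B$ is representation-finite, we may take $U=(Y_d)_k$. In that case every
$A$-module comes from a tight lattice after enlarging $\OO$.

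\section{Indecomposables from tight lattices}\label{sec:local}

We keep the notation of Section~\ref{sec:tight}, and compare the two fibres of
$\Lambda$.

\begin{theorem}\label{th:local}
Suppose that $B$ is representation-finite. Then $n=N(A)$ is at most $N(B)$.
Moreover, after enlarging $\OO$, there are a tight lattice
$L=L_1\oplus\dots\oplus L_n$ and a numbering $M_1,\dots,M_n$ of $\ind A$ such
that:
\begin{enumerate}
\item the $B$-modules $X_j=(L_j)_k$ are indecomposable and pairwise
non-isomorphic;
\item $M_j$ is a direct summand of $(L_j)_\Kb$ for every $j$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $b$ bound the dimensions of the indecomposable $B$-modules. To begin with,
let $M_1,\dots,M_n$ be any finite list of pairwise non-isomorphic indecomposable
$A$-modules. Only finitely many subspaces of $\QQ^n$ are spanned by subsets of
$\{0,1,\dots,b\}^n$. We can therefore choose $a\in\ZZ_{\geq0}^n$ such that
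\begin{equation}\label{eq:general}
\text{$a$ lies in no proper subspace spanned by vectors of $\{0,1,\dots,b\}^n$.}
\end{equation}

By Proposition~\ref{pr:existence}, after enlarging $\OO$ the module
$\bigoplus_iM_i^{a_i}$ comes from a tight lattice. Decompose this lattice as
$L_1^{x_1}\oplus\dots\oplus L_r^{x_r}$, as in Proposition~\ref{pr:summands}. That
proposition shows that $r\leq N(B)$ and that each $L_j$ has rank at most $b$. By
the Krull--Schmidt theorem,
$$(L_j)_\Kb\simeq\bigoplus_{i=1}^nM_i^{c_{ij}}$$
for some vectors $c_j=(c_{1j},\dots,c_{nj})\in\{0,1,\dots,b\}^n$, and
$a=\sum_jx_jc_j$. By \eqref{eq:general}, the $c_j$ span $\QQ^n$. Hence
$n\leq r\leq N(B)$.

This proves $N(A)\leq N(B)$, so we may now let our list be all of $\ind A$.
Renumber the lattices so that $c_1,\dots,c_n$ are linearly independent, and put
$L=L_1\oplus\dots\oplus L_n$. By Proposition~\ref{pr:summands}, $L$ is tight and
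satisfies (1). Some term in the expansion of $\det(c_{ij})_{i,j\leq n}$ is
non-zero. After renumbering the $M_i$ we thus have $c_{jj}\geq1$ for all $j$,
which is (2).
\end{proof}

\begin{corollary}\label{cor:injection}
If $B$ is representation-finite, there is an injection $\iota:\ind A\to\ind B$
such that
$$\dim M\leq\dim\iota M,\qquad
\dim\Hom_A(M,M')\leq\dim\Hom_B(\iota M,\iota M')$$
for all $M,M'\in\ind A$. It sends non-projective modules to non-projective
modules.
\end{corollary}

\begin{proof}
Put $\iota M_j=X_j$. The inequalities follow from Theorem~\ref{th:local}(2) and
$\delta(L_i,L_j)=0$. If $X_j$ is projective, then so are $L_j$ and $M_j$, by
\eqref{eq:proj}.
\end{proof}

\begin{remark}
Recall that the \emph{Auslander algebra} of a representation-finite algebra is
the endomorphism algebra of the direct sum of its indecomposables. The order
$\End_\Lambda(L)$ has as special fibre an algebra $eEe$, where $E$ is the
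Auslander algebra of $B$ and $e$ is an idempotent. Its geometric generic fibre is
Morita equivalent to the Auslander algebra of $A$.
\end{remark}

\begin{example}\label{ex:dual}
Let $\Lambda=\OO[x]/(x^2-\pi x)$, so that $A=\Kb\times\Kb$ and $B=k[x]/(x^2)$.
There are two one-dimensional $A$-modules but only one one-dimensional
$B$-module. Hence $\iota$ cannot preserve dimensions, and it cannot be obtained
by reducing lattices in the indecomposable $A$-modules. In
Theorem~\ref{th:local} one can take $L_1=\Lambda/(x)$ and $L_2=\Lambda$.
\end{example}

\section{Semicontinuity in families}\label{sec:families}

Let $S$ be a noetherian scheme. A \emph{family of algebras} over $S$ is a sheaf
$\cA$ of associative unital $\OO_S$-algebras which is locally free of finite
rank. For $s\in S$, let $\cA(s)$ be its fibre over an algebraic closure of the
residue field of $s$. The main result of this section is the following.

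\begin{theorem}\label{th:global}
The function $s\mapsto N(\cA(s))$ is upper semicontinuous. That is, for every
integer $n$ the set $\{s\in S : N(\cA(s))\leq n\}$ is open.
\end{theorem}

Theorem~\ref{th:local} will show that this set is stable under generization. The
remaining step is a first-order argument in the spirit of \cite{HJL}. We give it
in a form that can be used again in Section~\ref{sec:cm}.

In the next two lemmas, $C$ is a finite-dimensional algebra over an algebraically
closed field. We write $D$ for the linear dual, $\tau$ for the Auslander--Reiten
translation, and $\add G$ for the class of direct summands of finite direct sums
of copies of $G$. The first lemma is a familiar argument of M.~Auslander.

\begin{lemma}\label{l:auslander}
Let $G_1,\dots,G_r$ and $X$ be indecomposable $C$-modules. Put
$G=\bigoplus_jG_j$, and suppose that $\Hom_C(X,G)\neq0$. Suppose also that for
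each $j$ there is a map $g_j:E_j\to G_j$ with $E_j\in\add G$, which is not a
split epimorphism, and through which every non-isomorphism $X\to G_j$ factors.
Then $X\simeq G_j$ for some $j$.
\end{lemma}

\begin{proof}
Otherwise every map $X\to G_j$ factors through $g_j$. The restrictions of $g_j$
to the indecomposable summands of $E_j$ are non-isomorphisms. Hence
$$\Hom_C(X,G)=\rad\End_C(G)\cdot\Hom_C(X,G),$$
contrary to Nakayama's lemma.
\end{proof}

Call a property of algebras of a fixed dimension \emph{elementary} if it is
expressed by a first-order formula, in the language of rings, in the structure
constants. By quantifier elimination for algebraically closed fields, an
elementary property is unaffected by extension of the algebraically closed ground
field. For the same reason, it holds on a constructible subset of the base of any
family.

Every statement that quantifies only over modules of bounded dimension, their
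elements, and maps between them is elementary in this sense. Such statements can
express that a module is indecomposable or projective, that two modules are
isomorphic, or that a given presentation is a minimal projective presentation.
They can therefore express $M'\simeq\tau M$.

They can also express that a map $f:E\to M$ to an indecomposable module is
minimal right almost split. If $M$ is projective, this means that $f$ is an
isomorphism onto $\rad M$. Otherwise it means that $f$ is a non-split
epimorphism, that its kernel is isomorphic to $\tau M$, and that every
non-invertible endomorphism of $M$ factors through $f$
\cite[Proposition~V.2.2]{ARS}.

\begin{lemma}\label{l:elementary}
If $N(C)=n<\infty$, then $C$ has an elementary property which implies $N\leq n$
for every algebra having it.
\end{lemma}

\begin{proof}
Consider the following property. There are indecomposable modules
$G_1,\dots,G_n$, with direct sum $G$, such that $DC\in\add G$ and each $G_j$
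admits a minimal right almost split map $E_j\to G_j$ with $E_j\in\add G$. The
algebra $C$ has this property. It becomes elementary once we prescribe the
dimensions of the $G_j$ and $E_j$. Every indecomposable module has a non-zero map
to $DC$, so by Lemma~\ref{l:auslander} the property implies $N\leq n$.
\end{proof}

Non-isomorphic indecomposables remain indecomposable and non-isomorphic under
extension of the algebraically closed ground field. Together with
Lemma~\ref{l:elementary}, this shows that $N$ is invariant under such extensions.
If $N$ is finite, so is the Auslander--Reiten quiver, since minimal right almost
split maps are preserved.

\begin{proof}[Proof of Theorem~\ref{th:global}]
A subset $V$ of a noetherian scheme is open if it satisfies the following two
conditions \cite[Theorem~24.2]{Ma}:
\begin{itemize}
\item[(a)] $V$ is stable under generization;
\item[(b)] for each $s\in V$, the set $V$ contains a non-empty open subset of
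$\overline{\{s\}}$.
\end{itemize}
Let $V=\{s : N(\cA(s))\leq n\}$. By Lemma~\ref{l:elementary}, each $s\in V$ lies
in a constructible subset of $V$. This gives (b).

To prove (a), let $s\in V$ be a specialization of $s'\neq s$. There is a discrete
valuation ring $\OO$ with a morphism $\Spec\OO\to S$ sending the generic point to
$s'$ and the closed point to $s$. We may take $\OO$ complete, with algebraically
closed residue field \cite[II, 7.1.9 and $0_{\mathrm{III}}$, 10.3.1]{EGA}. Apply
Theorem~\ref{th:local} to the pullback $\Lambda$ of $\cA$. Since $N$ is invariant
under field extension, we obtain $N(\cA(s'))\leq N(\cA(s))\leq n$.
\end{proof}

\section{The case of equality}\label{sec:equality}

We return to the setting of Section~\ref{sec:tight}, and assume that $B$ is
representation-finite. Let $e\in\Lambda$ be an idempotent lifting a central
idempotent of $B$. Then $e\Lambda(1-e)$ and $(1-e)\Lambda e$ vanish by Nakayama's
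lemma, so $e$ is central. Thus the block decomposition of $B$ lifts to $\Lambda$.
Theorem~\ref{th:local} applies to each factor, so it is enough to study equality
when $B$ is connected.

\subsection{Auslander--Reiten quivers}

\begin{theorem}\label{th:equality}
Let $B$ be connected and representation-finite. Then $N(A)=N(B)$ if and only if
at least one of the following holds:
\begin{itemize}
\item[(a)] $B\simeq\Mat_r(k[x]/(x^m))$ for some $r\geq1$ and $m\geq2$;
\item[(b)] there is an isomorphism of translation quivers between the
Auslander--Reiten quivers of $A$ and $B$ which preserves the dimensions of
modules.
\end{itemize}
\end{theorem}

The algebras in (a) enter through a theorem of M.~Hoshino \cite{Ho}. Suppose that
a connected basic artin algebra has an indecomposable module $X\simeq\tau X$.
Then either the algebra is a local Nakayama algebra, or the Auslander--Reiten
component of $X$ is quasi-serial, and in particular infinite. Consequently, if
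$B$ is connected, representation-finite and not as in (a), then
\begin{equation}\label{eq:nofixed}
\tau X\not\simeq X\quad\text{for all }X\in\ind B .
\end{equation}

In the next three lemmas we assume \eqref{eq:nofixed} and $N(A)=N(B)=n$. Take
$L$, $X_j$ and $M_j$ as in Theorem~\ref{th:local}, so that
$\ind B=\{X_1,\dots,X_n\}$. Let $\Gamma=\End_\Lambda(L)$, and let $e_j\in\Gamma$
be the projection onto $L_j$. Since $L$ is tight,
$\Gamma_k=\Gamma/\pi\Gamma$ is the Auslander algebra $\End_B(L_k)$ of $B$.

The simple right $\Gamma_k$-modules $S_1,\dots,S_n$ are one-dimensional. Their
minimal projective resolutions are
\begin{equation}\label{eq:resolution}
0\to\Hom_B(L_k,\tau X_j)\to\Hom_B(L_k,E_j)\to\Hom_B(L_k,X_j)\to S_j\to0,
\end{equation}
where $E_j\to X_j$ is minimal right almost split \cite[Section~VI.5]{ARS}. Here
$\tau X_j=0$ if $X_j$ is projective. Thus $S_j$ has projective dimension at most
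$1$ precisely when $X_j$ is projective.

The first lemma is an instance of the usual obstruction argument for lifting
modules (compare \cite{Gr}).

\begin{lemma}\label{l:lift}
For each $j$ there is an $\OO$-algebra homomorphism $\chi_j:\Gamma\to\OO$ with
$\chi_j(e_j)=1$ and $\chi_j(e_i)=0$ for $i\neq j$.
\end{lemma}

\begin{proof}
Let $\chi:\Gamma_k\to k$ give the action on $S_j$. By \eqref{eq:nofixed} and
\eqref{eq:resolution}, we have $\Ext^2_{\Gamma_k}(S_j,S_j)=0$. This is the
Hochschild cohomology group $H^2(\Gamma_k,k)$, where $\Gamma_k$ acts on both
sides through $\chi$.

Suppose that $\varphi:\Gamma\to\OO$ is an $\OO$-linear lift of $\chi$ which is
multiplicative modulo $\pi^m$. Any linear lift will do for $m=1$. Write
$$\varphi(uv)-\varphi(u)\varphi(v)=\pi^mc(u,v).$$
Associativity shows that $c$ is a $2$-cocycle modulo $\pi$. So there is an
$\OO$-linear map $h:\Gamma\to\OO$ with
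$$c(u,v)\equiv\varphi(u)h(v)-h(uv)+h(u)\varphi(v)\pmod\pi .$$
Then $\varphi+\pi^mh$ is multiplicative modulo $\pi^{m+1}$. In the limit we
obtain a multiplicative lift $\chi_j$ of $\chi$. Its values at $1$ and at the
$e_i$ are idempotents of $\OO$, so they are determined by their residues.
\end{proof}

\begin{lemma}\label{l:indec}
We have $(L_j)_\Kb\simeq M_j$ for every $j$.
\end{lemma}

\begin{proof}
By Theorem~\ref{th:local}(2), $L_\Kb\simeq\bigoplus_iM_i^{r_i}$ with all
$r_i\geq1$. The quotient of $\Kb\otimes\Gamma=\End_A(L_\Kb)$ by its radical is
$\prod_{i=1}^n\Mat_{r_i}(\Kb)$. By Lemma~\ref{l:lift}, it has $n$ distinct
algebra homomorphisms to $\Kb$, so all $r_i=1$. Thus $L_\Kb$ has only $n$
indecomposable summands, and the claim follows from Theorem~\ref{th:local}(2).
\end{proof}

\begin{lemma}\label{l:quiver}
The bijection $M_j\mapsto X_j$ induces an isomorphism of Auslander--Reiten
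quivers.
\end{lemma}

\begin{proof}
Let $T_j$ be the right $\Gamma$-module $\OO$ defined by $\chi_j$. The ring
$\Gamma$ is semiperfect, so $T_j$ has a minimal projective resolution. This
resolution remains exact modulo $\pi$ because $T_j$ and all its terms are
$\OO$-free. It remains minimal because $\pi\in\rad\Gamma$. It therefore reduces
to \eqref{eq:resolution}, and has the form
$$0\to\Hom_\Lambda(L,L'')\to\Hom_\Lambda(L,L')\to\Hom_\Lambda(L,L_j)\to T_j\to0,$$
where $L',L''\in\add L$ satisfy $L'_k\simeq E_j$ and $L''_k\simeq\tau X_j$.

By Lemma~\ref{l:indec}, $\Kb\otimes\Gamma$ is the Auslander algebra of $A$.
Tensoring with $\Kb$ gives a projective resolution of its simple module attached
to $M_j$. We claim that this resolution is minimal.

This is clear if $L''=0$. Otherwise $X_j$ is not projective, and $L''_\Kb$ is
indecomposable by Lemma~\ref{l:indec}. Minimality can then fail only if
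$L''_\Kb\to L'_\Kb$ is a split monomorphism. In that case the simple module has
projective dimension at most $1$, so $M_j$ is projective. But by
\eqref{eq:proj}, the lattice $\Lambda$ is a direct sum of lattices $L_i$ with
$X_i$ projective. Hence $M_j\simeq M_i$ for some such $i$. This forces $i=j$, a
contradiction, and the claim is proved.

Now compare our resolution with the analogue of \eqref{eq:resolution} for $A$. We
find that $\tau M_j\simeq L''_\Kb$, and that $L'_\Kb$ is the source of the minimal
right almost split map to $M_j$. So the translations correspond. Moreover, the
number of arrows $M_i\to M_j$ and the number of arrows $X_i\to X_j$ both equal
the multiplicity of $L_i$ in $L'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:equality}]
If $N(A)=N(B)$ and (a) fails, then \eqref{eq:nofixed} holds, and
Lemmas~\ref{l:indec} and~\ref{l:quiver} give (b). Conversely, (b) clearly implies
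$N(A)=N(B)$.

Suppose that (a) holds, so that $N(B)=m$. By \eqref{eq:proj}, the lattice
$\Lambda$ is a direct sum of $r$ copies of one projective lattice. Thus
$\Lambda\simeq\Mat_r(\Lambda')$, where $\Lambda'$ is $\OO$-free and
$\Lambda'/\pi\Lambda'\simeq k[x]/(x^m)$. A lift of $x$ generates $\Lambda'$, so
$\Lambda'\simeq\OO[x]/(f)$ with $f$ monic of degree $m$. The number of
indecomposable $\Kb[x]/(f)$-modules is the sum of the multiplicities of the roots
of $f$. Hence $N(A)=m$.
\end{proof}

\subsection{Degenerations}

Let $C$ and $B$ be algebras of the same dimension $d$ over an algebraically
closed field $k$. Recall that $C$ \emph{degenerates} to $B$ if $B$ lies in the
closure of the $\GL_d$-orbit of $C$ in the variety of algebra structures on
$k^d$.

\begin{corollary}\label{cor:strict}
Suppose that $C$ degenerates to a representation-finite algebra $B$. Then
$N(C)\leq N(B)$. Suppose further that the characteristic of $k$ is not $2$, and
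that no block of $B$ is a matrix algebra over $k[x]/(x^m)$ with $m\geq2$. Then
$N(C)<N(B)$ unless $C\simeq B$.
\end{corollary}

\begin{proof}
Choose an irreducible curve in the orbit closure which passes through $B$ and
meets the orbit of $C$. Normalizing it and completing at a point over $B$ gives
an algebra $\Lambda$ over $\OO=k[[t]]$, with special fibre $B$ and with
$A\simeq\Kb\otimes_kC$. The inequality now follows from Theorem~\ref{th:local}.

Assume the further hypotheses, and suppose that $N(C)=N(B)$. Apply
Theorem~\ref{th:equality} to each block. It gives an isomorphism between the
Auslander--Reiten quivers of $C$ and $B$ which preserves dimensions.

In characteristic different from $2$, every representation-finite algebra is
standard: its category of indecomposable modules is the mesh category of its
Auslander--Reiten quiver (\cite{BGRS}; see also \cite{BG,Bo}). We thus obtain a
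$k$-linear equivalence from $C$-modules to $B$-modules which preserves
dimensions. The multiplicity of an indecomposable projective module in the
regular module is the dimension of its top. So the equivalence sends $C$ to $B$.
Taking endomorphism algebras gives $C\simeq B$.
\end{proof}

Both extra hypotheses are needed. The algebra $k^m$ degenerates to $k[x]/(x^m)$,
and each has $m$ indecomposables. In characteristic $2$ there are non-standard
representation-finite algebras \cite{Ri}. They degenerate to their standard forms
without changing the Auslander--Reiten quiver \cite[Section~5]{BG}.

\begin{example}
Consider the quiver with arrows $\alpha:1\to2$, $\beta:2\to3$ and $\gamma:1\to3$,
and impose the relation $\beta\alpha=t\gamma$. For $t\neq0$ we get a path algebra
of type $A_3$, with $6$ indecomposables. For $t=0$ we get a string algebra with
$9$ indecomposables: three of dimension $1$, three of dimension $2$, two of
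dimension $3$, and one of dimension $4$.
\end{example}

\section{An application to Cohen--Macaulay modules}\label{sec:cm}

An algebra $C$ is \emph{Gorenstein} if there is an integer $g\geq1$ such that
$DC$ has projective dimension at most $g$ on both sides. A module $X$ over such
an algebra is \emph{Cohen--Macaulay} (or Gorenstein projective) if
$\Ext^i_C(X,C)=0$ for all $i>0$. We use the following facts from \cite{AB,Bu}.
\begin{itemize}
\item[(G1)] A module $X$ is Cohen--Macaulay if and only if $\Ext^i_C(X,C)=0$ for
$1\leq i\leq g$. This holds if and only if $X$ is a $g$-th syzygy in a projective
resolution of some module. In particular, $X$ then embeds in a projective module.
\item[(G2)] Every module $E$ admits an epimorphism $E'\to E$ from a
Cohen--Macaulay module whose kernel has projective dimension at most $g$.
\item[(G3)] If $X$ is Cohen--Macaulay and $W$ has finite projective dimension,
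then $\Ext^1_C(X,W)=0$.
\end{itemize}
Let $\NCM(C)$ be the number of isomorphism classes of non-projective
indecomposable Cohen--Macaulay modules. By \cite{Bu}, this is the number of
indecomposable objects in the singularity category of $C$. If $C$ is not
Gorenstein, we put $\NCM(C)=\infty$.

\begin{theorem}\label{th:cm}
For every family of algebras $\cA$ over a noetherian scheme $S$, the function
$s\mapsto\NCM(\cA(s))$ is upper semicontinuous. In particular, the set of points
at which $\cA(s)$ is Gorenstein of finite Cohen--Macaulay type is open.
\end{theorem}

\begin{proof}
We prove the analogues of Theorem~\ref{th:local} and Lemma~\ref{l:elementary},
and then argue as for Theorem~\ref{th:global}.

First let $\Lambda$, $A$ and $B$ be as in Section~\ref{sec:tight}, with
$\NCM(B)<\infty$. We claim that $\NCM(A)\leq\NCM(B)$. Choose $g$ for $B$. A
projective resolution of a lattice stays exact modulo $\pi$, and its syzygies are
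lattices. The lattice $\Hom_\OO(\Lambda,\OO)$ reduces to $DB$, so its $g$-th
syzygy is projective by \eqref{eq:proj}. This holds on both sides. Hence $A$ is
Gorenstein, with the same $g$.

Let $M_1,\dots,M_n$ be pairwise non-isomorphic non-projective indecomposable
Cohen--Macaulay $A$-modules. Let $b$ bound the dimensions of the indecomposable
Cohen--Macaulay $B$-modules, and choose $a$ as in \eqref{eq:general}. By (G1),
the module $M=\bigoplus_iM_i^{a_i}$ is a $g$-th syzygy of some $A$-module. After
enlarging $\OO$, choose a lattice in the latter module, and let $L$ be a $g$-th
syzygy of that lattice. Then $L_k$ is Cohen--Macaulay by (G1). By Schanuel's
lemma, $L_\Kb$ and $M$ agree up to projective summands.

Let $d$ be the rank of $L$. The functions $X\mapsto\dim\Ext^i_B(X,B)$ are upper
semicontinuous on $(Y_d)_k$. By (G1), the Cohen--Macaulay modules therefore form
an open subset $U$. It consists of finitely many orbits, so by
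Proposition~\ref{pr:existence} we may assume that $L$ is tight, still with
$L_k\in U$.

Write $L=\bigoplus_jL_j^{x_j}$ as in Proposition~\ref{pr:summands}. The modules
$(L_j)_k$ are pairwise non-isomorphic indecomposable Cohen--Macaulay modules. Let
$c_j\in\{0,1,\dots,b\}^n$ record the multiplicities of $M_1,\dots,M_n$ in
$(L_j)_\Kb$. Since $a=\sum_jx_jc_j$, condition \eqref{eq:general} shows that at
least $n$ of the $c_j$ are non-zero. For these $j$ the lattice $L_j$ is not
projective, and by \eqref{eq:proj} neither is $(L_j)_k$. Hence $n\leq\NCM(B)$, as
claimed.

Now let $C$ be an algebra with $\NCM(C)=n<\infty$. By (G2), it has the following
property for some $g$ and $r$:
\begin{itemize}
\item $DC$ has projective dimension at most $g$ on both sides;
\item there are indecomposable modules $G_1,\dots,G_r$, at most $n$ of them
non-projective, whose direct sum $G$ satisfies $C\in\add G$;
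\item for each $j$ there are a minimal right almost split map $E_j\to G_j$ and an
epimorphism $E'_j\to E_j$, where $E'_j\in\add G$ and the kernel of $E'_j\to E_j$
has projective dimension at most $g$.
\end{itemize}
This property is elementary once the dimensions of all the modules are
prescribed.

Let $X$ be an indecomposable Cohen--Macaulay module over any algebra with this
property. Then $\Hom(X,G)\neq0$ by (G1). By (G3), every non-isomorphism
$X\to G_j$ factors through the composite $E'_j\to G_j$, which is not a split
epimorphism. So $X$ is isomorphic to some $G_j$ by Lemma~\ref{l:auslander}. The
property therefore implies $\NCM\leq n$.

As in Section~\ref{sec:families}, it follows that $\NCM$ is invariant under
extension of the algebraically closed ground field. Conditions (a) and (b) in the
proof of Theorem~\ref{th:global} now hold for the set
$\{s : \NCM(\cA(s))\leq n\}$, so this set is open.
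\end{proof}

We do not know an analogue of Theorem~\ref{th:equality} for $\NCM$. The
argument of Section~\ref{sec:equality} relies on Hoshino's theorem, which
concerns the whole module category.

\begin{thebibliography}{BGRS}

\bibitem[AB]{AB} M.~Auslander and R.-O.~Buchweitz, \emph{The homological theory
of maximal Cohen--Macaulay approximations}, M\'em. Soc. Math. France \textbf{38}
(1989), 5--37.

\bibitem[ARS]{ARS} M.~Auslander, I.~Reiten and S.~O.~Smal\o, \emph{Representation
theory of Artin algebras}, Cambridge University Press, 1995.

\bibitem[BGRS]{BGRS} R.~Bautista, P.~Gabriel, A.~V.~Roiter and L.~Salmer\'on,
\emph{Representation-finite algebras and multiplicative bases}, Invent. Math.
\textbf{81} (1985), 217--285.

\bibitem[Bo]{Bo} K.~Bongartz, \emph{On representation-finite algebras and
beyond}, arXiv:1301.4088.

\bibitem[BG]{BG} K.~Bongartz and P.~Gabriel, \emph{Covering spaces in
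representation-theory}, Invent. Math. \textbf{65} (1982), 331--378.

\bibitem[Bu]{Bu} R.-O.~Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate
cohomology}, Math. Surveys Monogr. \textbf{262}, Amer. Math. Soc., 2021.

\bibitem[CB]{CB} W.~Crawley-Boevey, \emph{Tameness of biserial algebras}, Arch.
Math. \textbf{65} (1995), 399--407.

\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie
alg\'ebrique II, III}, Publ. Math. IH\'ES \textbf{8}, \textbf{11} (1961).

\bibitem[Ga]{Ga} P.~Gabriel, \emph{Finite representation type is open}, in:
Representations of algebras, Lecture Notes in Math. \textbf{488}, Springer, 1975,
132--155.

\bibitem[Ge]{Ge} C.~Geiss, \emph{On degenerations of tame and wild algebras},
Arch. Math. \textbf{64} (1995), 11--16.

\bibitem[Gr]{Gr} J.~A.~Green, \emph{A lifting theorem for modular
representations}, Proc. Roy. Soc. London Ser.~A \textbf{252} (1959), 135--142.

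\bibitem[HJL]{HJL} C.~Herrmann, C.~U.~Jensen and H.~Lenzing, \emph{Applications
of model theory to representations of finite-dimensional algebras}, Math. Z.
\textbf{178} (1981), 83--98.

\bibitem[Ho]{Ho} M.~Hoshino, \emph{DTr-invariant modules}, Tsukuba J. Math.
\textbf{7} (1983), 205--214.

\bibitem[Li]{Li} Q.~Liu, \emph{Algebraic geometry and arithmetic curves}, Oxford
University Press, 2002.

\bibitem[Ma]{Ma} H.~Matsumura, \emph{Commutative ring theory}, Cambridge
University Press, 1986.

\bibitem[Rb]{Rb} K.~Ribet, \emph{A modular construction of unramified
$p$-extensions of $\QQ(\mu_p)$}, Invent. Math. \textbf{34} (1976), 151--162.

\bibitem[Ri]{Ri} C.~Riedtmann, \emph{Many algebras with the same
Auslander--Reiten quiver}, Bull. London Math. Soc. \textbf{15} (1983), 43--47.

\bibitem[Th]{Th} J.~G.~Thompson, \emph{Vertices and sources}, J. Algebra
\textbf{6} (1967), 1--6.

\end{thebibliography}

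\end{document}
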